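\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{quest}{Question}

\title[Completely decomposable Jacobians of genus 4]{The Schottky form and the degrees of completely decomposable Jacobians of genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

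\begin{document}

\begin{abstract}
We determine all quadruples $(d_1,d_2,d_3,d_4)$ for which there is a smooth complex curve of genus $4$ with four complementary elliptic subcovers of degrees $d_i$. Any three of the degrees must have the same least common multiple. Unlike in genus $2$ and $3$, this condition is not sufficient: there are three infinite series of exceptions and the quadruple $(2,2,2,2)$. Every other quadruple of integers $d_i\geq2$ that satisfies the condition is realised by a $3$-dimensional family of curves. The proof studies the zeros of the Schottky form on families of abelian fourfolds isogenous to products of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}
The Jacobian of a smooth complex curve $C$ of genus $g$ is \emph{completely decomposable} if it is isogenous to a product of elliptic curves. In that case $JC$ is a sum of elliptic curves $E_1,\dots,E_g$ that are complementary, that is, pairwise orthogonal for the principal polarisation. They correspond to coverings $f_i\colon C\to E_i$ that factor through no non-trivial isogeny. The first numerical invariants of the decomposition are the degrees $d_i=\deg f_i$, and one would like to know which degrees occur.

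In genus 2 the answer is classical: $d_1=d_2$, and every value $d_1\geq2$ occurs (see \cite{K} for much more precise results). In genus 3, R. Auffarth and P. Bor\'owka \cite{AB} have shown that a triple of integers $d_i\geq2$ occurs if and only if any two of them have the same least common multiple. In both genera it is enough to construct an indecomposable principally polarised abelian variety, because such a variety is automatically a Jacobian.

In genus 4 this is no longer true. Fourfolds with a decomposition of a given kind depend on four parameters, and the Jacobians among them are zeros of the Schottky form. This form also vanishes on all polarised products, and it may have no other zeros in the family.

Explicit completely decomposable Jacobians usually come from curves with automorphisms, as in \cite{ES,PR} or, in genus 4, in \cite{Ho,O}. In \cite{BK}, N. Bruin and A. Kulkarni describe the genus 4 Jacobians that are glued from two abelian surfaces along their $2$-torsion. These constructions reach only special degrees. Density theorems for split Jacobians, such as those of \cite{CP,UY}, concern all degrees taken together and give no information about a prescribed quadruple.

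In this paper we solve the problem in genus 4. For a quadruple $(d_1,d_2,d_3,d_4)$ put
\[
\ell_{ij}=\lcm(d_i,d_j),\qquad n_{ij}=\gcd(\ell_{ij},\ell_{rs}),\quad\text{where }\{i,j,r,s\}=\{1,2,3,4\}.
\]

\begin{thm}[see Theorem \ref{main}]
Let $d_1,\dots,d_4\geq2$. There is a smooth curve of genus $4$ with complementary elliptic subcovers of degrees $d_1,\dots,d_4$ if and only if
\begin{itemize}
\item[(a)] any three of the $d_i$ have the same least common multiple,
\item[(b)] for every pair $i\neq j$, either $n_{ij}\geq3$, or $n_{ij}=2$ and all four degrees are even,
\item[(c)] $(d_1,d_2,d_3,d_4)\neq(2,2,2,2)$.
\end{itemize}
In that case there is a $3$-dimensional family of such curves.
\end{thm}

For example, $(2,3,5,30)$ and $(3,3,3,3)$ occur. The quadruples $(3,4,4,6)$ and $(3,5,6,10)$ occur for indecomposable principally polarised fourfolds, but for no Jacobian. All exceptions are listed in Corollary \ref{exceptions}.

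The necessity of the conditions follows from the Torelli theorem, so the main point is existence. For most quadruples we write down a $4$-dimensional family of fourfolds that contains a carefully chosen polarised product. The Schottky form vanishes there, and we show that products cannot account for all its nearby zeros. Either they have codimension at least 2, or they contain a single smooth divisor along which the multiplicity of the form jumps. When exactly one degree equals 2 we instead count the zeros of the form on the modular curve $X(2)$.

Finding smooth curves by a dimension count at a polarised product is a familiar method in the study of Newton polygons (see \cite{Pr}). Restricting Siegel forms to modular curves is a technique of C. Poor and D. Yuen \cite{PY}. The expansion of the Schottky form that we need is due to F. Cl\'ery, C. Faber and G. van der Geer \cite{CvdG,CFvdG}.

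The degrees do not determine how the four elliptic curves are glued, which leaves a finer problem.
\begin{quest}[see Question \ref{qglue}]
Are the obstructions that come from the Torelli theorem the only ones if the gluing is prescribed as well?
\end{quest}

Section \ref{prelim} contains the necessary conditions and introduces our families of fourfolds. In Section \ref{schottky} we prove a criterion for such a family to contain a Jacobian. In Section \ref{products} we find the polarised products to which the criterion is applied, and in Section \ref{existence} we prove the theorem.

\section{Preliminaries on completely decomposable fourfolds}\label{prelim}
We work over $\C$. A \emph{Jacobian} always means the principally polarised Jacobian of a smooth curve.

Let $(A,\Theta)$ be a principally polarised abelian variety. It is \emph{decomposable} if it is a non-trivial polarised product. The indecomposable factors of $A$ are unique as subvarieties \cite[Cor.~3.23]{CG}. Jacobians are indecomposable, and the converse holds in dimension at most 3 \cite[Cor.~11.8.2]{BL}.

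For an abelian subvariety $S\subset A$, let $\epsilon_S\in\End(A)\otimes\Q$ be the orthogonal projection onto $S$. The \emph{exponent} of $S$ is the least $e>0$ with $e\epsilon_S\in\End(A)$. It is also the largest entry in the type of $\Theta|_S$ \cite[Prop.~12.1.1]{BL}. Thus $S$ has exponent 1 if and only if it is a polarised factor, and the exponent of an elliptic curve $E$ is $\Theta\cdot E$. Subvarieties are \emph{complementary} if their projections add up to the identity. If $A=JC$, the exponent of $E$ is the degree of the corresponding covering $C\to E$ \cite[Prop.~11.4.3, Lemma~12.3.1]{BL}.

We say that a quadruple $(d_1,\dots,d_4)$ is \emph{realised} if some Jacobian of dimension 4 contains complementary elliptic curves $E_1,\dots,E_4$ of exponents $d_1,\dots,d_4$.

\begin{proposition}\label{necessary}
A realised quadruple has all $d_i\geq2$ and satisfies conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of the Introduction.
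\end{proposition}
\begin{proof}
As $JC$ is indecomposable, $d_i\geq2$. Write $\epsilon_i=\epsilon_{E_i}$. From $\epsilon_1=1-\epsilon_2-\epsilon_3-\epsilon_4$ we see that $d_1$ divides $\lcm(d_2,d_3,d_4)$. By symmetry this gives (a).

Let $S=E_1+E_2$ and $S'=E_3+E_4$. Both $\ell_{12}\epsilon_S$ and $\ell_{34}(1-\epsilon_S)$ are endomorphisms, so the exponent of $S$ divides $n_{12}$. Hence $n_{12}\geq2$. If $n_{12}=2$, then $2\epsilon_S-1$ is an involution of the polarised Jacobian. By the Torelli theorem \cite[Thm.~12.1]{M}, either it or its negative comes from an involution of $C$. The quotient $C'$ has genus 2, and $C\to C'$ has two ramification points. So $JC'$ embeds in $JC$ as $S$ or $S'$, with polarisation of type $(2,2)$. Complementary subvarieties of the same dimension have the same type \cite[Cor.~12.1.5]{BL}. Therefore $\Theta$ is divisible by 2 on both surfaces and all $d_i$ are even. This proves (b).

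If all $d_i=2$, the covering involution of $f_i$ acts on $JC$ as $2\epsilon_i-1$. The product of the first three acts as $1-2\epsilon_4$, so it is an involution of $C$ with quotient of genus 3. This contradicts the Riemann--Hurwitz formula.
\end{proof}

\subsection{Families attached to lattices}
Let $\HH$ be the upper half plane and $\mathfrak h_g$ the Siegel space. Let $L\subset\Q^4$ be a lattice of rank 4, with dual $L^\vee$ for the standard scalar product. For $\tau\in\HH^4$ put
\[
A_\tau=\C^4/(L^\vee+\diag(\tau)L).
\]
The Hermitian form $\sum z_i\bar w_i/\operatorname{Im}\tau_i$ is a principal polarisation on $A_\tau$. If the columns of $R$ are a basis of $L$, then $\Omega(\tau)=R^t\diag(\tau)R\in\mathfrak h_4$ is a period matrix.

We compute exponents by the following rule. Suppose that $k\in L^\vee$ and $x\in L$ are primitive, and that $k$ and $\diag(\tau)x$ lie on the same complex line. Then they form a basis of the periods on that line, so the line defines an elliptic curve $F\subset A_\tau$ with
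\begin{equation}\label{exponent}
\Theta\cdot F=|\langle k,x\rangle|.
\end{equation}
In particular, the coordinate axes define complementary elliptic curves $E_1,\dots,E_4$. If the $i$-th standard vector is a primitive vector of $L$ and the $i$-th coordinate maps $L$ onto $\frac1{d_i}\Z$, then $E_i$ has exponent $d_i$.

\begin{example}\label{cyclic}
Let $d=(d_1,\dots,d_4)$ satisfy (a), and put
\[
L_d=\Z^4+\Z e,\qquad e=\left(\tfrac1{d_1},\tfrac1{d_2},\tfrac1{d_3},\tfrac1{d_4}\right).
\]
Then $L_d^\vee=\{k\in\Z^4:\sum k_i/d_i\in\Z\}$. By (a), a multiple of $e$ with three integral coordinates is integral. So the standard vectors are primitive in $L_d$, and $E_i$ has exponent $d_i$. The surface $E_1+E_2$ is a polarised factor if and only if $(\frac1{d_1},\frac1{d_2},0,0)\in L_d$, that is, if and only if $n_{12}=1$.
\end{example}

Identify $H_1(A_\tau,\Z)$ with the fixed symplectic lattice $\Lambda=L^\vee\oplus L$. Then $\Lambda_\Q$ is the orthogonal sum of the planes $V_i=H_1(E_i,\Q)$. A \emph{splitting} of $A_\tau$ is an unordered decomposition $A_\tau=A'\times A''$ into two non-zero polarised factors. Let $\pi=\epsilon_{A'}$, seen as an endomorphism of $\Lambda$. An \emph{edge} of the splitting is a pair $\{i,j\}$, $i\neq j$, such that the block $V_i\to V_j$ of $\pi$ is non-zero. This condition is symmetric in $i,j$ because $\pi$ is self-adjoint, and it is the same for $1-\pi$. Let $Z_\pi\subset\HH^4$ be the locus where $\pi$ is $\C$-linear.

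\begin{lemma}\label{edges}
Near $\tau^0\in\HH^4$, the locus of decomposable $A_\tau$ is the union of the $Z_\pi$ over the splittings of $A_{\tau^0}$. If a splitting has exactly one edge, then $Z_\pi$ is a smooth divisor. If it has at least two edges, then $Z_\pi$ has codimension at least $2$.
\end{lemma}
\begin{proof}
For $\tau$ in a compact set, the orthogonal projections are integral matrices of bounded norm. So only finitely many of the closed sets $Z_\pi$ meet that compact set, which gives the first claim.

The diagonal blocks of $\pi$ are self-adjoint endomorphisms of symplectic planes, hence scalars, and impose no condition on $\tau$. A non-zero block $V_i\to V_j$ is $\C$-linear at $\tau^0$, hence invertible. It stays $\C$-linear exactly when $\tau_j=\gamma\tau_i$, for a fixed M\"obius transformation $\gamma$. The equations of two distinct edges are independent.
\end{proof}

\section{The Schottky form}\label{schottky}
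The Schottky form $J$ is a Siegel cusp form of weight 8 for $\mathrm{Sp}_8(\Z)$. We write points of $\mathfrak h_4$ as
\[
\Omega=\begin{pmatrix}w&z^t\\ z&Z\end{pmatrix},\qquad w\in\HH,\ z\in\C^3,\ Z\in\mathfrak h_3,
\]
and put $B_Z=\C^3/(\Z^3+Z\Z^3)$. We use the following two results.

\begin{itemize}
\item[(S1)] The zero locus of $J$ is the closure of the locus of Jacobians \cite{I}. By \cite{H}, it consists of the Jacobians and all decomposable fourfolds.
\item[(S2)] The Taylor expansion of $J$ in $z$ starts with $\Delta(w)\chi(Z;z)$, where $\Delta$ is the elliptic cusp form of weight 12 and $\chi(Z;\cdot)$ is a quartic form. This quartic is zero if $B_Z$ is decomposable. If $B_Z$ is the Jacobian of a non-hyperelliptic curve, it is a non-zero equation of the canonical curve in $\PP(T_0B_Z)$.
\end{itemize}
For (S2) see \cite{CvdG} and \cite[\S1, \S4 and Lemma~4.1]{CFvdG}, where a non-zero multiple of $\chi$ is called $\chi_{4,0,8}$.

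\begin{rem}\label{three}
If a quadruple is realised by one curve $C$, then it is realised by a $3$-dimensional family. Indeed, varying the complex structures on the four planes $H_1(E_i,\mathbb R)$ gives an embedding $\HH^4\to\mathfrak h_4$. The zero set of $J$ on $\HH^4$ has dimension at least 3 at $JC$, and indecomposability is an open condition.
\end{rem}

Let $J(\Omega)=\varphi(Z,z)e^{2\pi iw}+O(e^{4\pi iw})$ be the Fourier--Jacobi expansion. The coefficient $\varphi$ is essentially the theta function of Frobenius, and the next lemma is known (compare \cite{vGvdG} and \cite[\S\S5--6]{CFvdG}). We include the short proof.

\begin{lemma}\label{difference}
If $B_Z$ is the Jacobian of a non-hyperelliptic curve $X$, then the zero divisor of $\varphi(Z,\cdot)$ is the surface $X-X$. In particular, $\varphi(Z,z)\neq0$ if $z$ is a point of order $2$ on $B_Z$.
\end{lemma}
\begin{proof}
The function $\varphi(Z,\cdot)$ is a theta function of order 2. It is non-zero, because by (S2) its Taylor series starts with $\chi(Z;\cdot)$. Let smooth curves of genus 4 degenerate to $X$ with two points $p,q$ identified. Their period matrices have $w\to i\infty$, while the other blocks tend to $Z$ and $\int_q^p$ \cite[Ch.~III]{F}. Hence $\varphi(Z,\cdot)$ vanishes on $X-X$. The difference map $X\times X\to X-X$ is birational, so $X-X$ has class $2\Theta$ and is the whole zero divisor. Finally, if $p-q$ had order 2, then $2p\sim2q$ and $X$ would be hyperelliptic.
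\end{proof}

To apply (S2) and Lemma \ref{difference} we need two standard facts on moving curves, which go back to G. P. Pirola \cite{P} and to E. Arbarello and M. Cornalba \cite{AC}. In our situation they have a common proof.

\begin{lemma}\label{moving}
Let $X_s$ be a family of smooth curves of genus $3$ over a disc. Let $F_s\subset JX_s$ be a family of elliptic curves with non-constant $j$-invariant, and assume that $JX_s/F_s$ is a fixed abelian surface $S$. Then for general $s$ the curve $X_s$ is not hyperelliptic, and the point $\PP(T_0F_s)$ does not lie on its canonical model.
\end{lemma}
\begin{proof}
Let $f$ be the map from the total space of the family to $S$, given on the fibres by Abel--Jacobi maps $f_s\colon X_s\to S$. For linear coordinates $z_1,z_2$ on $S$ write
\[
f^*(dz_1\wedge dz_2)=ds\wedge\alpha_s,\qquad\alpha_s\in H^0(X_s,K_{X_s}).
\]
We are free to translate $f_s$ by a point $x(s)$. This adds $f_s^*(x_1'dz_2-x_2'dz_1)$ to $\alpha_s$.

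No such choice makes $\alpha_s$ vanish for all $s$. Otherwise $f$ has rank 1 and all $X_s$ have the same image. This image generates $S$, so it has geometric genus at least 2, and $X_s$ is its normalisation or an \'etale double cover of the normalisation. Then $X_s$ is constant, and so is $F_s$, a contradiction.

If all $X_s$ were hyperelliptic, we could send a Weierstrass point to the origin. Then $\alpha_s$ would be invariant under the hyperelliptic involution, hence zero. So the general $X_s$ is not hyperelliptic.

If $\alpha_s$ were in the span of $f_s^*dz_1$ and $f_s^*dz_2$ for all $s$, we could again make it zero by a translation. So for general $s$ these three forms are a basis of $H^0(X_s,K_{X_s})$. All three vanish at any zero of $df_s$. Since the canonical system has no base points, $f_s$ is an immersion. This says that $\PP(T_0F_s)$ is not on the canonical curve.
\end{proof}

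We can now give the criterion.

\begin{proposition}\label{criterion}
Let $L\subset\Q^4$ be a lattice and let $A_{\tau^0}$ be decomposable. Assume one of the following.
\begin{itemize}
\item[(i)] Every splitting of $A_{\tau^0}$ has at least two edges.
\item[(ii)] One splitting has exactly one edge and is of the form $F\times B$, with $F$ an elliptic curve and $B$ decomposable. All other splittings have at least two edges.
\end{itemize}
Then $A_\tau$ is a Jacobian for some $\tau\in\HH^4$.
\end{proposition}
\begin{proof}
Suppose not. By (S1), the function $h(\tau)=J(\Omega(\tau))$ then vanishes exactly where $A_\tau$ is decomposable. In case (i), Lemma \ref{edges} shows that its zero set has codimension at least 2 at $\tau^0$, which is impossible.

In case (ii), let $D$ be the smooth divisor on which the splitting $F\times B$ persists. Near $\tau^0$ the zero set of $h$ is $D$, so $h$ is a unit times a power of a local equation of $D$. Hence the multiplicity of $h$ is the same at all points of $D$ near $\tau^0$. Since $B$ is decomposable, (S2) shows that the multiplicity at $\tau^0$ is at least 5. We will find nearby points of $D$ at which it is at most 4.

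Say that the edge is $\{1,2\}$, so that $\tau_1,\tau_3,\tau_4$ are coordinates on $D$. Along $D$ the curve $F$ lies in $E_1+E_2$ and differs from $E_1$ and $E_2$. Let $F'\subset B$ be its complement in $E_1+E_2$. A general point of $D$ near $\tau^0$ has no other splitting, so there $B$ is the Jacobian of a curve of genus 3. Fix general $\tau_3,\tau_4$ and move $\tau_1$. The curve $F'$ is isogenous to $E_1$, so it varies, while
\[
B/F'=A_\tau/(E_1+E_2)
\]
is constant. By Lemma \ref{moving} and (S2), we get points $\tau\in D$ near $\tau^0$ such that $\chi(Z;v')\neq0$, where $B=B_Z$ and $v'$ spans $T_0F'$.

At such a point choose a symplectic basis adapted to $F\times B$. Under the usual identification of the tangent space of $\mathfrak h_4$ with $\operatorname{Sym}^2T_0A_\tau$, the vector $\partial/\partial\tau_1$ on $\HH^4$ is the square of a vector spanning $T_0E_1$. That vector has non-zero components in both $T_0F$ and $T_0F'$. So the derivative of the block $z$ in this direction is a non-zero multiple of $v'$. By (S2), $h$ vanishes to order exactly 4 in this direction, a contradiction.
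\end{proof}

\section{Polarised products with prescribed exponents}\label{products}
Throughout this section $d=(d_1,\dots,d_4)$ is a quadruple that satisfies (a) and
\begin{equation}\label{large}
d_i\geq3\ \text{ for all }i,\qquad n_{ij}\geq3\ \text{ for all }i\neq j,\qquad d\neq(3,3,3,3).
\end{equation}
We look for a point of the family of Example \ref{cyclic} to which Proposition \ref{criterion} applies. Put $g_{ij}=\gcd(d_i,d_j)$. By (a), each $d_i$ is the least common multiple of the three numbers $g_{ij}$, $j\neq i$. In particular,
\begin{equation}\label{divides}
d_1\text{ and }d_2\text{ divide }\lcm(g_{12},n_{12}),
\end{equation}
and similarly for the other pairs. Note that \eqref{divides} uses only (a).

\begin{lemma}\label{partition}
There are positive integers $k_1,\dots,k_4$ such that
\begin{equation}\label{sumone}
\frac{k_1}{d_1}+\frac{k_2}{d_2}+\frac{k_3}{d_3}+\frac{k_4}{d_4}=1.
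\end{equation}
\end{lemma}
\begin{proof}
Join $i$ and $j$ if $g_{ij}>1$. The resulting graph has no isolated vertex. If it has no two disjoint edges, it is a star, say with centre 1. Then $d_2,d_3,d_4$ are pairwise coprime divisors of $d_1$, and
\[
\tfrac1{d_2}+\tfrac1{d_3}+\tfrac1{d_4}\leq\tfrac13+\tfrac14+\tfrac15<1.
\]
So we can take $k_2=k_3=k_4=1$.

Otherwise we may assume that $g=g_{12}$ and $g'=g_{34}$ satisfy $2\leq g\leq g'$. Put $n=n_{12}$. We claim that it is enough to find an integer $b$ with
\begin{equation}\label{interval}
\frac1g<\frac bn<1-\frac1{g'}.
\end{equation}
Write $d_1=gu$ and $d_2=gv$, so that $\ell_{12}=guv$. The integer $\ell_{12}b/n$ exceeds $uv$, and $u,v$ are coprime. Hence it equals $k_1v+k_2u$ with $k_1,k_2>0$, that is, $b/n=k_1/d_1+k_2/d_2$. In the same way $1-b/n=k_3/d_3+k_4/d_4$, which proves the claim.

If $g\geq3$, then \eqref{interval} can be solved unless $g=g'=n=3$. In that case \eqref{divides} gives $d=(3,3,3,3)$, which is excluded.

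Let $g=2$. Then $n\notin\{3,4,6\}$. Otherwise, by \eqref{divides}, $d_1$ and $d_2$ would be even divisors of 4, or of 6, that are greater than 2, so they would be equal and $g>2$. For the other $n\geq3$ there is a multiple of $\frac1n$ strictly between $\frac12$ and $\frac23$. So \eqref{interval} can be solved unless $g=g'=2$.

If $g=g'=2$, all $d_i$ are even, and the same argument applies to the other two partitions of the indices into pairs. If it fails for all three partitions, then all $g_{ij}=2$. This gives $d_i=2$, contrary to \eqref{large}.
\end{proof}

Given a positive solution $k$ of \eqref{sumone}, take the lattice $L_d$ and the point
\[
\tau(k)=\sqrt{-1}\,(k_1d_1,\dots,k_4d_4).
\]
Then $k\in L_d^\vee$, $\diag(\tau(k))e=\sqrt{-1}\,k$ and $\langle k,e\rangle=1$. By \eqref{exponent}, the line $\C k$ defines an elliptic curve $E_0\subset A_{\tau(k)}$ of exponent 1. So $A_{\tau(k)}$ is decomposable. For two elliptic curves, products of this kind are described by E. Kani's reducibility criterion \cite{K}.

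Let $F_{12}\subset A_{\tau(k)}$ be the elliptic curve with tangent vector $(d_1,-d_2,0,0)$. It is the unique elliptic curve in $E_1+E_2$ that is orthogonal to $E_0$. Define $F_{ij}$ in the same way for the other pairs.

\begin{lemma}\label{onepair}
The solution $k$ can be chosen so that at most one of the six curves $F_{ij}$ has exponent $1$.
\end{lemma}
\begin{proof}
Keep the notation $g=g_{12}$, $n=n_{12}$, $d_1=gu$, $d_2=gv$, and put $m=\ell_{12}/n$. Then $m\ell_{34}=\lcm(d_1,\dots,d_4)$. By (a) this number equals both $\lcm(d_1,\ell_{34})$ and $\lcm(d_2,\ell_{34})$. So $m$ divides $g$, and $n\geq uv$. By \eqref{sumone},
\[
b=n\left(\frac{k_1}{d_1}+\frac{k_2}{d_2}\right)
\]
is an integer with $0<b<n$. We first show that
\begin{equation}\label{bdivides}
\text{if $F_{12}$ has exponent 1, then $b$ divides $k_1$ and $k_2$.}
\end{equation}
The vector $(u,-v,0,0)$ is primitive in $L_d^\vee$. Let $x=\lambda(k_2,-k_1,0,0)$, $\lambda>0$, be primitive in $L_d$. By \eqref{exponent}, the exponent of $F_{12}$ is
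\[
\lambda(uk_2+vk_1)=\lambda mb.
\]
It depends only on $k_1$ and $k_2$. Since the last two coordinates of $x$ vanish, we have $x\in\Z^4+\Z\ell_{34}e$, and so $mx\in\Z^4$. If the exponent is 1, then $mx=\frac1b(k_2,-k_1,0,0)$, which proves \eqref{bdivides}.

Distinct elliptic curves of exponent 1 are orthogonal, whereas $F_{ij}$ and $F_{ir}$ are not. So if two of the six curves have exponent 1, we may assume that they are $F_{12}$ and $F_{34}$. Exchanging the two pairs replaces $b$ by $n-b$. Thus we may also assume that $b\geq n/2$ and $u\leq v$. As $n\geq3$, we have $b\geq2$.

Now $b>u$. This is clear for $u=1$. For $u\geq2$ we have $v\geq3$, so $b\geq uv/2>u$. By \eqref{bdivides} it follows that $k_1>u$, and
\[
(k_1-u,\ k_2+v,\ k_3,\ k_4)
\]
is another positive solution of \eqref{sumone}, with the same $b$. Its first two entries are not both divisible by $b$, because $u$ and $v$ are coprime. For the new solution, $F_{12}$ therefore has exponent greater than 1. The curve $F_{34}$ still has exponent 1, so the remaining four curves do not.
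\end{proof}

\section{Existence of curves}\label{existence}
We start with the general case.

\begin{proposition}\label{general}
A quadruple that satisfies \textup{(a)} and \eqref{large} is realised.
\end{proposition}
\begin{proof}
Choose $k$ as in Lemma \ref{onepair} and consider a splitting of $A_{\tau(k)}$. One of its factors contains $E_0$. Let $\pi$ be the projection onto the other factor, acting on $\C^4$. Then $\pi k=0$, and all $k_i$ are non-zero. So if the index $i$ belongs to no edge, the $i$-th row and column of $\pi$ vanish.

It follows that the splitting has at least one edge. If $\{i,j\}$ is its only edge, then $\pi$ is the projection onto $F_{ij}$, and this curve has exponent 1. Thus at most one splitting has a single edge. If there is one, it is $F_{ij}\times B$ with $E_0\subset B$, so $B$ is decomposable. Proposition \ref{criterion} applies.
\end{proof}

The other quadruples with all $d_i\geq3$ need different lattices.

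\begin{proposition}\label{special}
The quadruple $(3,3,3,3)$ is realised, and so is $(2m,2m,2r,2r)$ for all $m,r\geq2$.
\end{proposition}
\begin{proof}
For $(3,3,3,3)$, let $L$ have the orthogonal basis
\[
\tfrac13(1,1,1,0),\quad\tfrac13(0,1,-1,1),\quad\tfrac13(1,-1,0,1),\quad\tfrac13(1,0,-1,-1).
\]
Each standard vector is a signed sum of three basis vectors, so it is primitive in $L$, and all $E_i$ have exponent 3. If the four coordinates of $\tau^0$ are equal, then $\Omega(\tau^0)$ is diagonal. So $A_{\tau^0}$ is the product of the four elliptic curves tangent to the basis vectors. In any splitting, one factor consists of one or two of these curves. The supports of the basis vectors are four different triples, and two triples share only one pair. Hence every splitting has at least three edges, and Proposition \ref{criterion}(i) applies.

For $(2m,2m,2r,2r)$, put
\begin{align*}
x&=\tfrac1m(1,1,0,0),& y&=\tfrac1m(m-1,-1,0,0),\\
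x'&=\tfrac1r(0,0,1,1),& y'&=\tfrac1r(0,0,r-1,-1),
\end{align*}
and let $L$ have the basis $x,\ \frac12(x+x'),\ y,\ \frac12(y+y')$. The vectors of $L$ supported on the first two coordinates form the lattice $\Z x+\Z y=\Z^2+\Z x$, and similarly for the last two. So the standard vectors are primitive, and the exponents of the $E_i$ are $2m,2m,2r,2r$.

Take $\tau^0=(t,(m-1)t,t',(r-1)t')$, with $t,t'\in\HH$ such that $E_1$ and $E_3$ are not isogenous. The matrix $\Omega(\tau^0)$ is block diagonal, so $A_{\tau^0}=B\times B'$, where
\[
T_0B=\langle(1,m-1,0,0),(0,0,1,r-1)\rangle,\qquad T_0B'=\langle(1,-1,0,0),(0,0,1,-1)\rangle.
\]
By \eqref{exponent}, each of these four vectors is tangent to an elliptic curve of exponent 2. The two curves in $B$ are not isogenous, so they are the only elliptic curves in $B$, and $B$ is indecomposable. The same holds for $B'$. Hence $B\times B'$ is the only splitting. Its edges are $\{1,2\}$ and $\{3,4\}$, and Proposition \ref{criterion}(i) applies again.
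\end{proof}

\subsection{Bielliptic curves}
If some $d_i$ equals 2, then \eqref{sumone} may have no positive solution, as for $(2,3,5,30)$. We use the cusps of the family instead.

\begin{proposition}\label{onetwo}
A quadruple with $d_1=2$ and $d_2,d_3,d_4\geq3$ that satisfies \textup{(a)} and \textup{(b)} is realised.
\end{proposition}
\begin{proof}
Take the lattice $L_d$. By Example \ref{cyclic}, no sum of one, two or three of the $E_i$ is a polarised factor of $A_\tau$. Fix very general $\tau_2,\tau_3,\tau_4$. Then every non-zero abelian subvariety of $P=E_2+E_3+E_4$ is a sum of some of the $E_j$.

We first show that $A_\tau$ is indecomposable for every $\tau_1$. Suppose that $A_\tau=A'\times A''$. If $E_1\subset A'$, then $A''\subset P$, which is impossible. So $E_1$ projects non-trivially to both factors. As $\Theta\cdot E_1=2$, the two images are elliptic curves $F',F''$ of exponent 1. The complement of $E_1$ in $F'\times F''$ lies in $P$, so it is some $E_j$. Then $E_1+E_j$ is a polarised factor, which is also impossible.

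By (S1) it remains to find a zero of $h=J(\Omega(\tau))$ as a function of $\tau_1$. Let $\Lambda_1=\Lambda\cap V_1$. The projection of $\Lambda$ to $V_1$ is $\frac12\Lambda_1$. Hence an element of $\mathrm{SL}(\Lambda_1)$ that is trivial modulo 2, extended by the identity on the other $V_i$, preserves $\Lambda$. It follows that $h$, as a function of the period $\tau_1/2$ of $E_1$, transforms as a modular form of weight 8 for $\Gamma(2)$. We claim that $h$ has a simple zero at each of the three cusps. A non-zero modular form of weight 8 has four zeros on $X(2)$, so the claim finishes the proof.

A cusp is given by a primitive vector $a\in\Lambda_1$. Complete it to an oriented basis $a,b$ of $\Lambda_1$, and let $\sigma\in\HH$ be the ratio of the periods of $b$ and $a$. The local parameter at the cusp is $e^{\pi i\sigma}$. Also complete $a_1=a$ to a symplectic basis $a_1,\dots,a_4,b_1,\dots,b_4$ of $\Lambda$, and let $w,z,Z$ be the blocks of the corresponding period matrix. Up to a non-zero constant, the value of $J$ on this matrix is the expansion of $h$ at the cusp. The blocks $z$ and $Z$ describe $A_\tau/E_1$, so they do not depend on $\sigma$.

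Let $\Lambda'$ be spanned by the $a_i,b_i$ with $i\geq2$. Since $a$ and $b$ have intersection number 2,
\[
b=2b_1+ra_1+c,\qquad r\in\Z,\quad c\in\Lambda'.
\]
Here $c\notin2\Lambda'$, because $\Lambda_1$ is primitive in $\Lambda$. In normalised coordinates the period of $b$ is $(\sigma,0,0,0)$. Comparing the two sides, we see that $z$ is a point of order 2 on $B_Z$ and that $w-\sigma/2$ is constant. So the expansion of $h$ starts with a non-zero constant times $\varphi(Z,z)e^{\pi i\sigma}$.

The threefold $B_Z$ has lattice $a^\perp/\Z a$. This lattice contains $H_1(P,\Z)$, and the symplectic forms agree. As $P$ has type $(1,1,2)$, we get a polarised isogeny $P\to B_Z$ of degree 2. The images of $E_2,E_3,E_4$ are the only elliptic curves in $B_Z$, and their exponents are at least $d_j/2>1$. So $B_Z$ is indecomposable, hence a Jacobian. Its quotient by the image of $E_2$ does not depend on $\tau_2$. By Lemma \ref{moving} and the generality of $\tau_2$, this Jacobian is not hyperelliptic. Now Lemma \ref{difference} gives $\varphi(Z,z)\neq0$, as claimed.
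\end{proof}

The last case is covered by the fibre products studied by E. Howe \cite{Ho}.

\begin{example}\label{howe}
Let $m\geq2$ and let $X$ be a curve of genus 2 with two complementary elliptic subcovers of degree $m$. Write $X$ as $y^2=p_1(x)p_2(x)$ with cubics $p_1,p_2$. The normalised fibre product $C$ of the elliptic curves $y_i^2=p_i(x)$ is a $(\Z/2)^2$-cover of $\PP^1$ with seven branch points, so it has genus 4. Its three intermediate quotients are these two elliptic curves and $X$, and the three double covers are ramified. So their Jacobians embed in $JC$ as complementary subvarieties, each with twice its principal polarisation. Hence $(2,2,2m,2m)$ is realised.
\end{example}

\subsection{The classification}

\begin{theorem}\label{main}
A quadruple of integers $d_i\geq2$ is realised if and only if it satisfies conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of the Introduction. In that case it is realised by a $3$-dimensional family of curves.
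\end{theorem}
\begin{proof}
Necessity is Proposition \ref{necessary}, and the last statement is Remark \ref{three}. Assume (a), (b) and (c).

If $d_1=d_2=2$, then $n_{12}\leq2$, so all $d_i$ are even by (b). Then (a) gives $d_3=d_4=2m$ and (c) gives $m\geq2$. This is Example \ref{howe}. If exactly one $d_i$ equals 2, we use Proposition \ref{onetwo}.

Let all $d_i\geq3$. If $n_{12}=2$, then all $d_i$ are even by (b), and \eqref{divides} gives $d_1=d_2$ and $d_3=d_4$. This case, its permutations and $(3,3,3,3)$ are covered by Proposition \ref{special}. All other quadruples satisfy \eqref{large} and are covered by Proposition \ref{general}.
\end{proof}

\begin{corollary}\label{exceptions}
Up to order, the quadruples of integers $d_i\geq2$ that satisfy \textup{(a)} and are not realised are the following:
\begin{enumerate}
\item $(m,m,r,r)$, with $m,r\geq2$ coprime,
\item $(m,2m,r,2r)$, with $m,r\geq3$ odd and coprime,
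\item $(2m,2m,r,2r)$, with $m\geq1$, and $r\geq3$ odd and coprime to $m$,
\item $(2,2,2,2)$.
\end{enumerate}
In the last three cases there are indecomposable principally polarised fourfolds with complementary elliptic curves of these exponents, but none of them is a Jacobian.
\end{corollary}
\begin{proof}
If $n_{12}=1$, then \eqref{divides} gives case (1). If $n_{12}=2$, it shows that each of the pairs $\{d_1,d_2\}$ and $\{d_3,d_4\}$ either consists of two equal even numbers or has the form $\{r,2r\}$ with $r$ odd. Condition (b) fails for this partition exactly when the second form occurs, which gives (2) and (3).

In the last three cases all $n_{ij}\geq2$. By Example \ref{cyclic}, the fourfold $A_\tau$ attached to $L_d$ is then indecomposable whenever the $E_i$ are pairwise non-isogenous.
\end{proof}

\subsection{A natural question}
For each quadruple we were free to choose the gluing. A gluing is a decomposition of $\Lambda_\Q$, for a unimodular symplectic lattice $\Lambda$ of rank 8, into four orthogonal planes $V_i$. The proof of Proposition \ref{necessary} gives three conditions for a gluing to come from a Jacobian:
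\begin{itemize}
\item no $\Lambda\cap V_i$ is unimodular,
\item no $\Lambda\cap(V_i+V_j)$ has type $(1,1)$ or $(1,2)$,
\item the exponents are not all equal to 2.
\end{itemize}

\begin{question}\label{qglue}
Does every gluing that satisfies these three conditions come from a smooth curve of genus 4?
\end{question}

\begin{thebibliography}{CFvdG}

\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981), 1--38.

\bibitem[AB]{AB} R. Auffarth, P. Bor\'owka, \emph{Non-simple polarised abelian surfaces and genus 3 curves with completely decomposable Jacobians}, arXiv:2111.11799.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex Abelian Varieties}, 2nd ed., Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[BK]{BK} N. Bruin, A. Kulkarni, \emph{On $(2,2)$-decomposable genus 4 Jacobians}, arXiv:2309.01959.

\bibitem[CG]{CG} C. H. Clemens, P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.

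\bibitem[CFvdG]{CFvdG} F. Cl\'ery, C. Faber, G. van der Geer, \emph{Concomitants of ternary quartics and vector-valued Siegel and Teichm\"uller modular forms of genus three}, Selecta Math. 26 (2020), arXiv:1908.04248.

\bibitem[CvdG]{CvdG} F. Cl\'ery, G. van der Geer, \emph{Constructing vector-valued Siegel modular forms from scalar-valued Siegel modular forms}, Pure Appl. Math. Q. 11 (2015), 21--47.

\bibitem[CP]{CP} E. Colombo, G. P. Pirola, \emph{Some density results for curves with non-simple Jacobians}, Math. Ann. 288 (1990), 161--178.

\bibitem[ES]{ES} T. Ekedahl, J.-P. Serre, \emph{Exemples de courbes alg\'ebriques \`a jacobienne compl\`etement d\'ecomposable}, C. R. Acad. Sci. Paris 317 (1993), 509--513.

\bibitem[F]{F} J. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[vGvdG]{vGvdG} B. van Geemen, G. van der Geer, \emph{Kummer varieties and the moduli spaces of abelian varieties}, Amer. J. Math. 108 (1986), 615--641.

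\bibitem[How]{Ho} E. W. Howe, \emph{Quickly constructing curves of genus 4 with many points}, arXiv:1506.04478.

\bibitem[Hoy]{H} W. L. Hoyt, \emph{On products and algebraic families of Jacobian varieties}, Ann. of Math. 77 (1963), 415--423.

\bibitem[I]{I} J.-I. Igusa, \emph{On the irreducibility of Schottky's divisor}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 531--545.

\bibitem[K]{K} E. Kani, \emph{The number of curves of genus two with elliptic differentials}, J. Reine Angew. Math. 485 (1997), 93--121.

\bibitem[M]{M} J. S. Milne, \emph{Jacobian varieties}, in: Arithmetic Geometry, Springer, 1986, 167--212.

\bibitem[O]{O} R. Ohashi, \emph{Generalized Howe curves of genus 4, 5, and 6 with completely decomposable Jacobians}, arXiv:2604.18074.

\bibitem[PR]{PR} J. Paulhus, A. M. Rojas, \emph{Completely decomposable Jacobian varieties in new genera}, Exp. Math. 26 (2017), 430--445.

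\bibitem[Pi]{P} G. P. Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. 59 (1989), 701--708.

\bibitem[PY]{PY} C. Poor, D. S. Yuen, \emph{Restriction of Siegel modular forms to modular curves}, Bull. Austral. Math. Soc. 65 (2002), 239--252.

\bibitem[Pr]{Pr} R. Pries, \emph{Some cases of Oort's conjecture about Newton polygons of curves}, Nagoya Math. J. 257 (2025).

\bibitem[UY]{UY} D. Urbanik, Z. Yang, \emph{Special loci in the moduli of curves}, arXiv:2610.08382.

\end{thebibliography}

\end{document}
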